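# Pairing Interactions in Bi-Layer Superconductors: Necessary and Sufficient Conditions for π Phase Shifts in Corner Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which short-ranged density interactions of a bi-layer can produce a π phase shift in a corner junction. In singlet BCS theory, some band structure gives a π shift if and only if the interaction is repulsive at some wave-vector and attractive at some separation, apart from one purely local family. For tetragonal interactions the bands can be arbitrarily close to tetragonal. For finite junctions we obtain an exact many-body criterion, valid at any coupling strength and transparency. Finally, in the usual tight-binding bands, isotropic out-of-phase s-wave gaps give a π shift at arbitrarily small orthorhombicity, with a potential that is nowhere repulsive in real space.

PACS numbers: 74.50.+r, 74.20.Fg, 74.20.Rp, 74.72.-h

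---

The π phase shift between Josephson contacts on the a and b faces of YBCO [1] is usually read as a statement about the order parameter. Liu, Levin and Maly [2] asked what it implies about the interaction. From numerical solutions for a family of model potentials, they concluded that π shifts follow generally from repulsion. They also found π shifts in moderately orthorhombic s-states whose two sub-band gaps have opposite signs. In this paper we replace the first finding by necessary and sufficient conditions, and show that the second needs no minimum amount of orthorhombicity.

Two obstructions to a π shift are known. A kernel that is attractive at all wave-vectors favors a gap of one sign [3], and a potential that is repulsive at all separations does not pair in BCS theory [4]. In the other direction there are examples. Agterberg, Barzykin and Gor'kov [5] obtained sign-changing gaps from repulsion between small pockets. Golubov, Mazin and Zaikin [6] obtained π shifts when different bands dominate the two contacts, an idea later applied to the pnictides [7]. We use both ideas; the new element is a converse covering every short-ranged interaction. For junctions treated exactly, the free energy is known to be minimal at zero phase in the absence of interactions [8,9], while particular repulsive models reverse the coupling [10]. We locate the boundary between these behaviors.

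We consider $H_{\rm int}=\frac12\sum_{ij}V_{ij}n_in_j$ on a square bi-layer. The intra- and inter-layer potentials $V_\parallel(\mathbf r)$ and $V_\perp(\mathbf r)$ are real, even in $x$ and in $y$, and decay at least exponentially. Let $V_\pm=V_\parallel\pm V_\perp$, with Fourier transforms $v_\pm(\mathbf q)$. A band structure is a pair of smooth even functions $\epsilon_s(\mathbf k)$, $s=\pm$. With $\int_k=\int d^2k/(2\pi)^2$, the singlet gap equation of Ref. 2 is

$$
\Delta_s(\mathbf k)=-\frac12\sum_{s'}\int_{k'}v_{ss'}(\mathbf k-\mathbf k')\,\frac{\tanh(E_{s'}/2T)}{2E_{s'}}\,\Delta_{s'}(\mathbf k'), \tag{1}
$$

where $ss'$ is a product of signs and $E_s=(\epsilon_s^2+|\Delta_s|^2)^{1/2}$.

For a thin, opaque barrier to a conventional electrode of gap $\Delta_e$, we use the standard multi-band Ambegaokar–Baratoff amplitude [6,11]. Up to a positive factor it is

$$
I_a=\sum_s\int_k\delta(\epsilon_s)\Big(\frac{\partial\epsilon_s}{\partial k_x}\Big)^2\mathcal A(\Delta_s),\qquad
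\mathcal A(\Delta)=T\sum_{\omega_n}\frac{\Delta\,\Delta_e}{\sqrt{(\omega_n^2+\Delta^2)(\omega_n^2+\Delta_e^2)}} , \tag{2}
$$

and $I_b$ has $k_y$ in place of $k_x$. We say that a band structure *gives a π shift* if $T_c>0$, the linearized Eq. (1) has a nondegenerate solution at $T_c$, and $I_aI_b<0$ for that solution at small amplitude.

**Result 1.** *Some band structure gives a π shift if and only if all three of the following hold.*

- *(R) $v_+(\mathbf q)>0$ or $v_-(\mathbf q)>0$ for some $\mathbf q$.*
- *(P) $V_\parallel(\mathbf r)<0$ or $V_\perp(\mathbf r)<0$ for some $\mathbf r$.*
- *(N) The interaction is not of the form $V_\parallel=U\delta_{\mathbf r,0}$, $V_\perp=W\delta_{\mathbf r,0}$ with $W>-U>0$.*

*If $V$ is tetragonal, the bands can be obtained from tetragonal ones by an arbitrarily small relative change in the masses of one pair of Fermi pockets.*

Necessity is brief. If (P) fails, the interaction is a nonnegative quadratic form on pair amplitudes, and $T_c=0$. If (R) fails, the kernel of Eq. (1) is nonnegative. Then $|\Delta|$ maximizes the Rayleigh quotient whenever $\Delta$ does, so a nondegenerate solution has one sign. If (N) fails, the gaps are constants obeying a $2\times2$ problem with positive off-diagonal entries, and they again have one sign.

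Sufficiency takes three steps. We find a finite set of momenta on which the gap changes sign, arrange opposite currents, and then realize those momenta as Fermi pockets.

Let $G$ be the point group of the square if $V$ is tetragonal, and $\{\pm1\}$ otherwise. Write $p=(\mathbf k,s)$ and $c_{\mathbf r}(\mathbf k)=|G|^{-1}\sum_{g\in G}\cos(\mathbf k\cdot g\mathbf r)$. Functions $c_{\mathbf r}$ from different orbits of $G$ are orthogonal. On $G$-invariant gaps the interaction acts through the real-analytic kernel

$$
K(p,p')=\sum_{\mathbf r}V_{ss'}(\mathbf r)\,c_{\mathbf r}(\mathbf k)\,c_{\mathbf r}(\mathbf k') . \tag{3}
$$

Its eigenfunctions $c_{\mathbf r}$ and $s\,c_{\mathbf r}$ have eigenvalues with the signs of $V_\parallel(\mathbf r)$ and $V_\perp(\mathbf r)$. By (P) and continuity, $K$ therefore has a negative eigenvalue on some finite set of points.

For a finite set $S$ with weights $m(p)>0$, consider

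$$
\lambda\,\Delta(p)=-\sum_{p'\in S}K(p,p')\,m(p')\,\Delta(p'). \tag{4}
$$

If the largest eigenvalue is positive and simple, we call its eigenfunction a *leading gap*. Equation (4) extends it to all $p$.

Leading gaps exist. Take a minimal set on which $K$ has a negative eigenvalue, with equal weights. By interlacing there is exactly one such eigenvalue, and by minimality its eigenvector has no zero entry.

The first step is to show that *some leading gap takes both signs*. Put $o=(\mathbf 0,+)$, so that $K(p,o)=v_s(\mathbf k)$. By (R) there is a point $p_0$ with $K(p_0,o)>0$.

If $K(o,o)<0$, take $S=\{o\}$. The leading gap $-K(p,o)$ is positive at $o$ and negative at $p_0$.

If $K(o,o)=0$, take $S=\{o,p_0\}$. The matrix $K$ has a negative determinant and a positive off-diagonal entry, so the leading gap has opposite signs at the two points.

The substantial case is $K(o,o)>0$. Suppose that no leading gap takes both signs. The idea is to pin the gap to zero at a point $p_1$. A gap of one sign must then have zero slope there, and we show that this forces $V$ to be local.

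Choose $p_1=(\mathbf k_1,+)$ near $o$, so that $K_{11}=K(p_1,p_1)>0$. We also require that no $c_{\mathbf r}(\mathbf k_1)$ vanish, and that the vectors $\nabla c_{\mathbf r}(\mathbf k_1)/c_{\mathbf r}(\mathbf k_1)$ differ for different orbits. This excludes only countably many zero sets of nonzero analytic functions. Define

$$
K^\theta(p,p')=K(p,p')-\frac{K(p,p_1)\,K(p_1,p')}{K_{11}+\theta},\qquad \theta\ge0 . \tag{5}
$$

Adding $p_1$ to $S$ with weight $M$ and eliminating $\Delta(p_1)$ replaces $K$ in Eq. (4) by $K^{\lambda/M}$. The ordered eigenvalues $\lambda_j(\theta)$ of the problem with kernel $K^\theta$ are continuous and nonincreasing in $\theta$. The positive eigenvalues of the enlarged problem are the positive roots of $\lambda=\lambda_j(\lambda/M)$, and these tend to the positive $\lambda_j(0)$ as $M\to\infty$. Hence every leading gap of $K^0$ is a limit of leading gaps of $K$, and cannot take both signs.

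Call a leading gap of $K^0$ *admissible* if $\lambda=1$ and it is positive on $S$. Since $K^0\le K$ as a quadratic form, the minimal-set construction gives one after the weights are rescaled. An admissible gap is nonnegative everywhere. It vanishes at $p_1$, because $K^0(p_1,p')=0$, so its gradient vanishes there too.

Let $\Delta$ be admissible and $\Delta(p')>0$. For small $\zeta>0$ the function

$$
\tilde\Delta(p)=\Delta(p)-\zeta K^0(p,p') \tag{6}
$$

is also admissible. Indeed, it has eigenvalue 1 on $S\cup\{p'\}$ for the positive weights $\tilde m=(m\Delta+\zeta\delta_{p'})/\tilde\Delta$. These tend to $m$ as $\zeta\to0$, so that eigenvalue remains largest and simple. Subtracting the gradients of $\Delta$ and $\tilde\Delta$ at $p_1$ gives

$$
\sum_{\mathbf r}V_{s'}(\mathbf r)\big[\nabla c_{\mathbf r}(\mathbf k_1)-\boldsymbol\gamma\,c_{\mathbf r}(\mathbf k_1)\big]\,c_{\mathbf r}(\mathbf k')=0,
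\qquad \boldsymbol\gamma=\frac{\nabla_{\mathbf k}K(p,p_1)|_{p=p_1}}{K_{11}} . \tag{7}
$$

Call a sub-band *active* if some admissible gap is not identically zero on it. By analyticity that gap is positive on a dense subset, so Eq. (7) holds for all $\mathbf k'$ in an active sub-band $s'$. Thus $V_{s'}$ vanishes except on an orbit with $\nabla c_{\mathbf r}/c_{\mathbf r}=\boldsymbol\gamma$, and there is at most one such orbit.

It follows that $V_+$ and $V_-$ are supported on one common orbit. There are three cases.

- If both sub-bands are active, we have just shown this.
- If $V_-\equiv0$, then (P) makes $V_+$ negative somewhere. The minimal set can be chosen in the $+$ sub-band, which is therefore active.
- Otherwise $V_-\not\equiv0$ and only one sub-band is active. Equation (6) then shows that $K^0$ vanishes between the sub-bands. Compare coefficients of $c_{\mathbf r}(\mathbf k)c_{\mathbf r'}(\mathbf k')$ in Eq. (5). Different orbits give $V_+(\mathbf r)V_-(\mathbf r')=0$. Equal orbits show that $V_-(\mathbf r)\ne0$ implies $V_+(\mathbf r)\ne0$. Together these leave one orbit.

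If this orbit is not $\{0\}$, every leading gap is proportional to $c_{\mathbf r}$ on each sub-band. Since $c_{\mathbf r}$ has zero mean, the gap takes both signs, contrary to assumption.

Hence $V_\parallel=U\delta_{\mathbf r,0}$ and $V_\perp=W\delta_{\mathbf r,0}$, with $U+W=K(o,o)>0$. If $W<0$, then $v_->v_+>0$, and the two points $(\mathbf 0,\pm)$ give a leading gap of both signs. So (P) forces $U<0$, which violates (N). This completes the first step.

The second step arranges the currents. Let $\Delta_0$ be a leading gap of both signs. Add to $S$ two generic points at which $\Delta_0$ has opposite signs, with weights so small that this remains true of the new leading gap, still called $\Delta_0$. Spread each weight equally over its $G$-orbit. The resulting points will be the pocket centers.

Give each pocket an anisotropy $\rho_p>0$, and put

$$
J_a[\Delta]=\sum_p\rho_p\,\Delta(p),\qquad J_b[\Delta]=\sum_p\rho_p^{-1}\Delta(p). \tag{8}
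$$

Take $\rho_p=1$ on the old pockets. On each new orbit take a free value $\rho$, replaced by $1/\rho$ when $k_x$ and $k_y$ are interchanged. Since $\rho+\rho^{-1}$ ranges over $[2,\infty)$, the two values can be chosen so that $J_a[\Delta_0]+J_b[\Delta_0]=0$.

Now admit all singlet symmetries, by using $v_{ss'}(\mathbf k-\mathbf k')$ on even functions in Eq. (4). Let $\mathcal E$ be the eigenspace of the largest eigenvalue, which is positive. The $G$-average of any element of $\mathcal E$ is a multiple of $\Delta_0$, possibly zero. Since $J_a+J_b$ depends only on that average, it vanishes on $\mathcal E$.

Choose a pair of pockets $p_*=(\pm\mathbf k_*,s_*)$ where $\mathcal E$ does not vanish, and multiply their weights by $1+\eta'$. To first order this perturbs $\mathcal E$ by a positive multiple of the rank-one form $\Delta(p_*)^2$. For small $\eta'>0$ the largest eigenvalue is therefore simple. As $\eta'\to0$ its eigenfunction tends to some $\Delta_*\in\mathcal E$ with $\Delta_*(p_*)>0$.

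Also multiply $\rho_{p_*}$ by $1+\eta$. This raises $J_a[\Delta_*]$ and lowers $J_b[\Delta_*]$. Their sum was zero, so they have strictly opposite signs for all small $\eta>0$. Taking $\eta'$ sufficiently small after $\eta$, we obtain a simple largest eigenvalue $\lambda>0$ whose eigenfunction has $J_aJ_b<0$.

The third step constructs the bands. Choose smooth even functions $e_s\ge0$ that vanish only at the pocket centers and, at small displacement $\boldsymbol\kappa$ from $p$, equal

$$
e_s=\frac{\rho_p\kappa_x^2+\rho_p^{-1}\kappa_y^2}{4\pi\, m(p)} . \tag{9}
$$

They can be taken $G$-symmetric apart from the two small changes at $p_*$. Set $\epsilon_s=Ae_s-1$ and $T=e^{-2\tau A}$, and let $A\to\infty$.

Pocket $p$ has density of states $m(p)/A$. Including the factor $\frac12$, its weight in the linearized Eq. (1) is

$$
\frac{m(p)}{2A}\big[\ln(1/T)+O(\ln A)\big]\longrightarrow\tau\,m(p).
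$$

The weight outside any fixed neighborhood of the pockets is $O(1/A)$. Since $v_\pm$ are continuous, the gap operators converge strongly on continuous functions and map the unit ball into one common compact set. Under these conditions nonzero eigenvalues converge with multiplicity, and the eigenfunctions of simple ones converge uniformly [12].

The largest eigenvalue is monotone in $T$. Hence $T_c$ corresponds to $\tau\to1/\lambda$, and for large $A$ the solution there is nondegenerate. On each pocket, $\int_k\delta(\epsilon)(\partial_x\epsilon)^2=\rho_p/2\pi$ and $\int_k\delta(\epsilon)(\partial_y\epsilon)^2=1/(2\pi\rho_p)$. Thus $(I_a,I_b)$ tends to $(J_a,J_b)$ up to a positive factor. This proves Result 1.

In Ref. 2 the two interactions are $\lambda_A\chi(\mathbf q)$ and $\lambda_B\chi(\mathbf q)$, with $\chi>0$ peaked at $(\pi,\pi)$ or $(\pi,\pi/2)$. In real space $\chi$ is positive on site and negative at $\mathbf r=(1,0)$. So (P) and (N) hold for all nonzero couplings, and a π shift is possible exactly when

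$$
\lambda_A+|\lambda_B|>0 . \tag{10}
$$

We next remove both the BCS and the tunneling approximations. A *device* is any finite piece of the bi-layer together with two finite non-interacting electrodes $a$ and $b$:

$$
H=\sum_{ij\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}+H_{\rm int}-\sum_{i\in a,b}\Gamma_i\big(e^{i\phi_i}c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}+{\rm h.c.}\big). \tag{11}
$$

Here $\Gamma_i\ge0$, and $\phi_i$ equals $\phi_a$ or $\phi_b$. The matrix $h$ is real and symmetric but otherwise arbitrary, so it may contain disorder, twin boundaries and contacts of any transparency. Let $F(\phi)$ be the exact free energy at $\phi=\phi_a-\phi_b$.

**Result 2.** *If (R) fails, then $F(\phi)\ge F(0)$ for every device and temperature. If (R) holds, then at any given temperature there is a square tight-binding sample, contacted on its a and b faces, with $F(\phi)=F_0+E_\pi\cos\phi$ and $E_\pi>0$, up to an arbitrarily small fraction of $E_\pi$.*

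For the first statement we adapt Lieb's spin reflection positivity [13]. If $v_\pm\le0$, then $V_{ij}=-\sum_\nu u_i^\nu u_j^\nu$ with real $u^\nu$. Write $c_{i\uparrow}=c_i\otimes1$ and $c_{i\downarrow}=(-1)^N\otimes c_i$, and conjugate the first factor by $(-1)^{N(N-1)/2}$. With $O_\nu=\sum_iu^\nu_ic_i^\dagger c_i$ and $H_1=\sum h_{ij}c_i^\dagger c_j-\frac12\sum O_\nu^2$, this gives

$$
H=H_1\otimes1+1\otimes H_1-\sum_\nu O_\nu\otimes O_\nu-\sum_i\Gamma_i\big(e^{i\phi_i}c_i^\dagger\otimes c_i^\dagger+e^{-i\phi_i}c_i\otimes c_i\big). \tag{12}
$$

Expand $Z={\rm Tr}\,e^{-H/T}$ in the last two sums. The Dyson series converges absolutely. Each integrand is the square of a real trace, times a nonnegative coefficient and a phase. Conservation of particle number around the trace makes that phase $e^{in\phi}$. Hence $Z=\sum_nz_ne^{in\phi}$ with all $z_n\ge0$, and $Z(\phi)\le Z(0)$.

For the second statement, choose $\mathbf q\in(0,\pi)^2$ and $s$ with $v_s(\mathbf q)>0$. Take the sample $1\le x,y\le L-1$, with $L$ even and layer index $l$. Its orbitals $\sin(\pi n_xx/L)\sin(\pi n_yy/L)(\pm1)^l$ have energies

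$$
\epsilon_\pm=-2t_aX-2t_bY+4t'XY\pm t_\perp-\mu,\qquad X=\cos\frac{\pi n_x}{L},\quad Y=\cos\frac{\pi n_y}{L}. \tag{13}
$$

Let $f$ be the normalized $+$ orbital with $(n_x,n_y)=(2,1)$. Let $g$ be a normalized orbital of sub-band $s$ with $n_x$ odd, $n_y$ even, and wave-vector nearest to $\mathbf q$. Put $w_i=f_ig_i$. As $L\to\infty$ the normalized in-plane autocorrelation of $w$ tends to $\cos q_xr_x\cos q_yr_y$, so

$$
\sum_{ij}V_{ij}w_iw_j\Big/\sum_iw_i^2\longrightarrow v_s(\mathbf q)>0 . \tag{14}
$$

Fix $L$ so large that the left side is positive.

The five parameters in Eq. (13) can be chosen so that $f$ and $g$ are the only orbitals of zero energy. A generic solution of $\epsilon_f=\epsilon_g=0$ does this unless the vector $(1,X,Y,XY,\pm1)$ of a third orbital is a combination of theirs, with coefficients $\xi$ and $1-\xi$. The $XY$ component would then require $\xi(1-\xi)(X_f-X_g)(Y_f-Y_g)=0$. The parities of the indices give $X_f\ne X_g$ and $Y_f\ne Y_g$, so no third orbital qualifies.

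Take each electrode to be one site with zero energy and pair potential $\Gamma$. Attach $a$ to the site $(1,L/2)$ of one layer, where $g=0$ and $f\ne0$. Attach $b$ to $(L/2,1)$, where $f=0$ and $g\ne0$. Choose the tunneling amplitudes so that the matrix elements to $f$ and to $g$ both equal $\Gamma$.

Now multiply Eq. (13) by $A$ and let $A\to\infty$ at fixed $\Gamma$, at first without $H_{\rm int}$. The other orbitals decouple, with energy corrections $O(\Gamma^2/A)$. Two independent dimers $(a,f)$ and $(b,g)$ remain. Their energy does not depend on $\phi$, and their gap is $(\sqrt5-1)\Gamma/2$.

A small test pair potential $\Gamma'$ on $f$, in phase with $a$, gives that dimer the ground-state energy $-[(\Gamma+\Gamma')^2+4\Gamma^2]^{1/2}$, and likewise for $g$. Differentiating at $\Gamma'=0$, we find in the sample

$$
\langle c_{i\downarrow}c_{j\uparrow}\rangle=\frac{e^{i\phi_a}f_if_j+e^{i\phi_b}g_ig_j}{2\sqrt5}. \tag{15}
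$$

The normal contractions do not depend on $\phi$. By Wick's theorem the phase dependence of $\langle H_{\rm int}\rangle$ comes from $\sum V_{ij}|\langle c_{i\downarrow}c_{j\uparrow}\rangle|^2$. It equals $E_\pi\cos\phi$, with

$$
E_\pi=\frac1{10}\sum_{ij}V_{ij}w_iw_j>0 . \tag{16}
$$

At fixed $L$, higher orders contribute $O(\|H_{\rm int}\|^2/\Gamma)$ and thermal corrections are exponentially small in $\Gamma/T$, uniformly in $\phi$. Choosing first $\Gamma$ and then $A$ large proves Result 2.

Finally we return to Eqs. (1) and (2) and the usual bi-layer bands, allowing each sub-band its own orthorhombic distortion:

$$
\epsilon_\pm=-2(t+\delta_\pm)\cos k_x-2(t-\delta_\pm)\cos k_y+4t'\cos k_x\cos k_y\pm t_\perp-\mu . \tag{17}
$$

We assume $2|t'|<t-|\delta_\pm|$ and $0<t_\perp<4t$. Take $V_\parallel=0$ and $V_\perp=W\delta_{\mathbf r,0}$ with $W<0$. This potential is nowhere repulsive in real space, yet it satisfies (R) because $v_-=-W$. Equation (1) forces $\Delta_+=-\Delta_-=\Delta$, independent of $\mathbf k$, at every $T<T_c$.

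**Result 3.** *For each $t'$ and $t_\perp$ there is a chemical potential $\mu_0$ at which every nonzero distortion with $\delta_+\delta_-\le0$, however small, gives $I_aI_b<0$ at all $T<T_c$. For a common distortion $\delta_\pm=\delta>0$ and $t'=0$, the same holds whenever $\mu\ne0$ and $|\mu|+t_\perp<4\delta$.*

Integrating Eq. (2) over $k_x$ gives

$$
I_{a,b}=\mathcal A(\Delta)\big[D(\mu-t_\perp,\pm\delta_+)-D(\mu+t_\perp,\pm\delta_-)\big],\qquad
D(E,\delta)=\frac1{\pi^2}\int_0^\pi dk_y\,[\alpha^2-\beta^2]_+^{1/2}. \tag{18}
$$

Here the upper signs refer to $a$, $[\;]_+$ is the positive part, $\alpha=2(t+\delta)-4t'\cos k_y>0$, and $\beta=E+2(t-\delta)\cos k_y$. Wherever the integrand is nonzero,

$$
\partial_\delta(\alpha^2-\beta^2)=4(\alpha+\beta\cos k_y)>0 .
$$

So $D$ is nondecreasing in $\delta$, and strictly increasing where it is positive.

The function $D(E,0)$ is continuous. It is positive inside a band of width $8t$ and zero outside. The difference $D(\mu-t_\perp,0)-D(\mu+t_\perp,0)$ is therefore negative when $\mu-t_\perp$ is at the band bottom, and positive when $\mu+t_\perp$ is at the top. It vanishes at an intermediate $\mu_0$, where both terms are positive.

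At $\mu_0$, monotonicity shows that a nonzero distortion with $\delta_+\ge0\ge\delta_-$ gives $I_a>0>I_b$. The opposite distortion reverses both signs. When $t'=0$ we may take $\mu_0=0$, and $\delta_-=-\delta_+$ then gives $I_b=-I_a$ exactly, as for a pure d-state.

For a common distortion with $t'=0$ and $|E|<4\delta$, we have $|\beta|<\alpha$ for all $k_y$. Thus $D(E,\delta)$ is even and strictly concave in $E$. Integrating the b-face current over $k_x$ gives

$$
D(E,-\delta)=\frac{4(t-\delta)^2}{\pi^2}\int_0^\pi\frac{\sin^2k_y\;dk_y}{\sqrt{\alpha^2-\beta^2}}, \tag{19}
$$

which is even and strictly convex. One function decreases with $|E|$ and the other increases. Since $|\mu-t_\perp|\ne|\mu+t_\perp|$, the two currents have opposite signs, which proves Result 3.

Three remarks delimit these results. (1) Result 1 concerns singlet pairing at $T_c$; competition with triplet states is not examined. Its bands are designed for the interaction, have a very low $T_c$, and need not retain mirror planes. It does not say that every band structure gives a π shift. (2) The π device of Result 2 is mesoscopic, and its pairing is induced by the electrodes. This is why conditions (P) and (N) drop out. (3) The currents of Result 3 vanish with the distortion, so the barrier must be opaque enough for higher Josephson harmonics to be negligible [14]. The mechanism does not challenge the d-wave assignment of the cuprates, which also rests on tetragonal compounds [15]. It should be kept in mind for bi-layer nickelates, where inter-layer s-wave pairing has been proposed [16].

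In summary, a finite junction can be π-shifted precisely when the interaction is repulsive at some wave-vector in the layer-even or layer-odd channel. In the bulk singlet theory the same condition suffices for every interaction able to pair, with one local family excepted. A π shift therefore establishes repulsion in this specific sense. It does not establish a magnetic mechanism, a repulsive real-space potential or an anisotropic gap, and it requires no minimum orthorhombicity.

---

[1] D. A. Wollman *et al.*, Phys. Rev. Lett. **71**, 2134 (1993).

[2] D. Z. Liu, K. Levin and J. Maly, arXiv:cond-mat/9501112; extended to multi-layers in arXiv:cond-mat/9509086. For the out-of-phase s-state see also A. I. Liechtenstein, I. I. Mazin and O. K. Andersen, Phys. Rev. Lett. **74**, 2303 (1995).

[3] This is the Perron–Frobenius argument. See, for example, P. M. R. Brydon, S. Das Sarma, H.-Y. Hui and J. D. Sau, Phys. Rev. B **90**, 184512 (2014); M. S. Scheurer, Phys. Rev. B **93**, 174509 (2016).

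[4] See, for example, *Mirror Nesting of the Fermi Contour and Superconducting Pairing from the Repulsive Interaction*, arXiv:cond-mat/0310096, Sec. IV.

[5] D. F. Agterberg, V. Barzykin and L. P. Gor'kov, arXiv:cond-mat/9906394.

[6] A. A. Golubov and I. I. Mazin, Physica C **243**, 153 (1995); I. I. Mazin, A. A. Golubov and A. D. Zaikin, arXiv:cond-mat/9504076.

[7] D. Parker and I. I. Mazin, arXiv:0812.4416; S.-Z. Lin, arXiv:1204.0538.

[8] M. Titov, Ph. Jacquod and C. W. J. Beenakker, arXiv:cond-mat/0106018.

[9] A. R. Akhmerov, arXiv:2610.18980.

[10] L. I. Glazman and K. A. Matveev, JETP Lett. **49**, 659 (1989); B. I. Spivak and S. A. Kivelson, Phys. Rev. B **43**, 3740 (1991). Negative coupling by correlated pair tunneling, the mechanism behind Eq. (16), is discussed by E. Berg, E. Fradkin and S. A. Kivelson, arXiv:0810.1564.

[11] V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. **10**, 486 (1963). Reference 2 weights the sub-bands equally and uses the sign of $\Delta_++\Delta_-$. The velocity weights in Eq. (2) are essential to our constructions.

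[12] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations* (Prentice-Hall, 1971), Ch. 4.

[13] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989). A related zero-freeness theorem, covering the attractive Hubbard model in a pair field, is given by C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[14] Junctions near compensation of the two band currents are treated by V. Stanev and A. E. Koshelev, arXiv:1207.5565.

[15] C. C. Tsuei and J. R. Kirtley, Rev. Mod. Phys. **72**, 969 (2000).

[16] X. Wu, T. Xiang and J. Hu, arXiv:2604.17181.
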